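\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\eps{\varepsilon}
\def\D{\mathcal D}\def\I{\mathcal I}\def\M{\mathcal M}\def\Hs{\mathcal H_\star}
\def\ind{\mathbf 1}\def\e{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Sparse domination for discrete Radon transforms]{Sparse domination from $\ell^p$-improving for discrete Radon transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for discrete Radon transforms, single-scale $\ell^p$-improving alone implies sparse domination. For every polynomial map, Bourgain's maximal function and the maximally truncated singular Radon transform satisfy sparse bounds at each interior point of the improving region. Up to the boundary of that region, this proves a conjecture of Han, Kova\v c, Lacey, Madrid and Yang. An $N^\eps$ loss in the improving estimate is allowed, and is shown to be removable. The proof goes through a sparse domination principle on spaces of homogeneous type which involves no modulus of continuity. As applications we find the sparse range, up to its boundary, for the discrete cubic Hilbert transform, for all moment curves, and for their two-dimensional analogues.
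\end{abstract}

\maketitle

\section{Introduction}

Singular and maximal Radon transforms are built from averages along a curved set, one for each scale. Each average improves integrability, and a sparse bound is the multi-scale form of this gain. It controls the whole operator by a positive form made of local averages, and it implies weighted norm inequalities. Lacey \cite{La} passed from improving estimates to sparse bounds for the spherical maximal functions. Conde-Alonso, Di Plinio, Parissis and Vempati \cite{CDPV} formulated this passage as a general principle on spaces of homogeneous type, and Beltran, Roos and Seeger \cite{BRS} did so on $\R^n$. Besides the improving estimate, these arguments need continuity: the average at scale $N$ must be small on functions that oscillate at much finer scales.

Continuity is lost for the discrete Radon transforms of Bourgain \cite{Bo} and of Ionescu and Wainger \cite{IW}. The average along the first $N$ squares, for instance, multiplies $e^{2\pi ix/3}$ by a number whose modulus tends to $3^{-1/2}$. Han, Kova\v c, Lacey, Madrid and Yang \cite[\S7]{HKLMY} nevertheless conjectured that, for every polynomial, each scale-invariant improving estimate implies the corresponding sparse bound for the maximal function. Away from the boundary of the range this was proved for the squares by Han, Lacey and Yang \cite{HLY}, and an analogue for the primes is in \cite{HKLY}. We are not aware of such a result for any polynomial of higher degree. For discrete singular integrals, sparse bounds in restricted ranges were obtained by Culiuc, Kesler and Lacey \cite{CKL} for the cubes, and by Anderson, Hu and Roos \cite{AHR} for a class of polynomial maps.

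The main result of this article, Theorem \ref{th:main}, proves the conjecture in the whole interior of the improving region. It holds for all polynomial maps $\Z^k\to\Z^n$, and also for maximally truncated singular integrals. Its hypothesis tolerates a loss of $N^\eps$, and part of the conclusion is that this loss can always be removed. Such a removal was known in special cases, for example the paraboloid \cite{DDL}. Proposition \ref{p:conv} is a converse, so that for all polynomial curves the sparse and improving regions have the same interior. Theorem \ref{th:main} is deduced from Theorem \ref{th:abs}, an abstract principle in which continuity is replaced by an approximate factorization: the sum of the large scales must pass through a single-scale improving operator.

The tolerance of $N^\eps$ matters in applications, because it allows counting arguments to be used as input. Theorem \ref{th:sharp} gives the sharp sparse range for the cubic Hilbert transform of \cite{CKL}, and for the discrete versions of the monomial varieties of \cite{CDPV} when the dimension or the degree is at most two. We do not treat the boundary of the improving region. Nor do we determine that region for a general polynomial, which remains an open problem.

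The proof separates the arithmetic and continuous factors of the major arc multipliers, as in \cite{MSW,IW,Ta}. The arithmetic factor is then replaced by the original average at a lower scale, a device used for $\ell^p$ bounds in \cite{MSZ}. The new point is that this can be done locally and from $\ell^p$ to $\ell^q$, so that no sharp information on Gauss sums is needed; see Lemma \ref{l:key}. Here we depend on the Ionescu--Wainger theorem for canonical fractions of Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. The sparse family comes from a recursion in the style of Lerner \cite{Le}, in which the size of the major arcs is adapted to the heights of the input and of the output.

Section \ref{s:main} contains the statements and Section \ref{s:app} the applications. Section \ref{s:mult} prepares the multiplier estimates. Theorems \ref{th:abs} and \ref{th:main} are proved in Sections \ref{s:abs} and \ref{s:proof}.

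\section{Preliminaries and main results}\label{s:main}

We write $\av f_{p,B}=(|B|^{-1}\int_B|f|^p)^{1/p}$ and $\e(t)=e^{2\pi it}$. An estimate containing $\eps$ is asserted for every $\eps>0$, with a constant depending on $\eps$. Constants may also depend on the polynomial map and on the exponents.

\subsection{Discrete Radon transforms}
Let $P=(P_1,\dots,P_n):\Z^k\to\Z^n$ be a polynomial map with integer coefficients and $P(0)=0$. Let $d_i\ge1$ be the degree of $P_i$ and $P_i^\circ$ its homogeneous part of degree $d_i$. We assume that $P_1^\circ,\dots,P_n^\circ$ are linearly independent. This is a normalization: it is achieved by choosing a basis of $\Z^n$ adapted to the subgroups $\{u:\deg(u\cdot P)\le m\}$ and discarding vanishing components. Set
\[
D=\sum_i d_i,\qquad \delta_tx=(t^{d_1}x_1,\dots,t^{d_n}x_n),\qquad \rho(x)=\max_i|x_i|^{1/d_i}.
\]
With the metric $\rho(x-y)$ and counting measure, $\Z^n$ is a space of homogeneous type. A ball of radius $N\ge1$ has about $N^D$ points.

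Let $K\in C^1(\R^k\setminus\{0\})$ satisfy
\[
|t|^k|K(t)|+|t|^{k+1}|\nabla K(t)|\lesssim1,\qquad \sup_{0<a<b}\Big|\int_{a<|t|<b}K\Big|\lesssim1 .
\]
The operators to be studied are
\begin{gather*}
A_Nf(x)=\frac1{(2N+1)^k}\sum_{|y|_\infty\le N}f(x-P(y)),\qquad \M f=\sup_{N\ge1}A_N|f|,\\
\Hs f(x)=\sup_{N\ge 1}\Big|\sum_{0<|y|\le N}f(x-P(y))K(y)\Big| .
\end{gather*}
The \emph{improving region} $\I(P)$ consists of the points $(1/p_1,1/p_2)\in[0,1]^2$ with $\nu:=1/p_1+1/p_2-1\ge0$ and
\begin{equation}\label{e:imp}
\|A_N\|_{\ell^{p_1}\to\ell^{p_2'}}\lesssim N^{-D\nu+\eps},\qquad N\ge1 .
\end{equation}
It is convex and contains $(1,0)$ and $(0,1)$.

A family $\mathcal S$ of sets is \emph{$\zeta$-sparse} if there are pairwise disjoint subsets $E_B\subset B$, $B\in\mathcal S$, with $|E_B|\ge\zeta|B|$. An operator $T$ has a \emph{$(p_1,p_2)$ sparse bound} if there is $\zeta>0$ such that, for all finitely supported $f,g$,
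\begin{equation}\label{e:sparse}
\sum_x|Tf(x)g(x)|\lesssim\sup_{\mathcal S}\sum_{B\in\mathcal S}|B|\av f_{p_1,B}\av g_{p_2,B},
\end{equation}
where $\mathcal S$ runs over the $\zeta$-sparse families of $\rho$-balls.

\subsection{Main results}

\begin{theorem}\label{th:main}
Let $(1/p_1,1/p_2)$ be an interior point of $\I(P)$. Then
\begin{itemize}
\item[(i)] estimate \eqref{e:imp} holds with $\eps=0$;
\item[(ii)] $\M$ and $\Hs$ have $(p_1,p_2)$ sparse bounds.
\end{itemize}
\end{theorem}

The conjecture of \cite{HKLMY} is phrased for one-sided averages along integer-valued polynomials. These are covered as well; see Remark \ref{r:one}.

\subsubsection{An abstract version}
Let $\D_0,\D_1,\dots$ be successively coarser countable partitions of a measure space into sets of finite positive measure, called cubes. Let $Q_j(x)$ be the cube of $\D_j$ containing $x$. Suppose that each cube $Q$ has an enlargement $Q^*\supset Q$, that the maximal operator $Mf=\sup_Q\av f_{1,Q^*}\ind_{Q^*}$ is of weak type $(1,1)$, and that
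\begin{gather}
|Q_{j+1}(x)^*|\lesssim|Q_j(x)|,\qquad \sum_{Q\in\D_j}\ind_{Q^*}\lesssim1,\label{e:g1}\\
y\in Q_j(x)^*\implies Q_j(x)^*\subset Q_{j+1}(y)^*.\label{e:g2}
\end{gather}
In a space of homogeneous type one may take sufficiently separated generations of Christ's cubes, with $Q^*$ a concentric ball.

A linear operator $V$ is \emph{local at scale $j$} if $Vf=V(f\ind_{Q^*})$ on each $Q\in\D_j$. Let $T(j)$ and $U(j)$, $j\ge0$, be local at scale $j$, with $U(j)$ positive and $|T(j)f|\lesssim U(j)|f|$. Put
\[
T^\sharp_{\sigma,\tau}f=\sup_{\sigma\le a<b\le\tau}\Big|\sum_{a<j\le b}T(j)f\Big|,\qquad T^\sharp=T^\sharp_{-1,\infty},
\]
where $a,b$ are integers and an empty supremum is zero.

\begin{theorem}\label{th:abs}
Let $1\le p<q<\infty$, and assume that
\begin{itemize}
\item[1.] $\av{U(j)f}_{q,Q}\lesssim\av f_{p,Q^*}$ for all $j\ge0$, $Q\in\D_j$ and $f\in L^p$.
\end{itemize}
Assume also that there are $c>0$ and $C_0\in\mathbb N$ such that the following hold for every integer $l\ge1$, with $L=C_0l$, and for all bounded $f$ with support of finite measure.
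\begin{itemize}
\item[2.] There are operators $V_j$, $j>2L$, local at scale $j$ and independent of $f$, with
\begin{gather*}
\Big\|\sup_{j>2L}|(T(j)-V_j)f|\Big\|_2\lesssim2^{-cl}\|f\|_2,\\
\sup_{B\in\D_{j-L}}\av{V_jf}_{q,B}\lesssim2^{\eps l}\sup_{B\in\D_{j-L}}\av f_{p,B}.
\end{gather*}
\item[3.] There are $h,\tilde h\ge0$ with $\|h\|_p\lesssim2^{\eps l}\|f\|_p$, $\|\tilde h\|_2\lesssim2^{-cl}\|f\|_2$ and
\[
T^\sharp_{s+L,\infty}f\le U(s)h+\tilde h\qquad\text{for all }s\ge L .
\]
\end{itemize}
Then, whenever $p<p_1<\infty$ and $1<p_2'<q$,
\[
\int T^\sharp f\,|g|\lesssim\sup_{\mathcal S}\sum_{Q\in\mathcal S}|Q|\av f_{p_1,Q^*}\av g_{p_2,Q},
\]
where $\mathcal S$ runs over the $\frac12$-sparse families of cubes.
\end{theorem}

\begin{remark}
In the abstract setting, improving alone does not suffice. Let $m=4^u$. For $0\le a<m$ and $x$ in a dyadic interval $Q\subset\Z$ of length $2^{2u+a}$, let $T(2u+a)f(x)$ be $\ind_{a+m\Z}(x)$ times the mean of $f$ over $Q\cap2^u\Z$. These operators satisfy assumption 1 for $q\le2p$, uniformly in $u$. Yet their supremum maps $\ind_{I\cap2^u\Z}$ to $\ind_I$ for every long dyadic interval $I$. It is therefore not uniformly bounded on any $\ell^p$ with $p<\infty$.

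The example also shows that the continuity hypothesis of \cite[Definition 2.3]{CDPV} has to be imposed on sums of atoms. For a single atom it follows from H\"older's inequality in the interior of the improving range, so the example satisfies it. In particular, Theorem \ref{th:main} cannot be obtained by that route, and no result of \cite{CDPV} is used below.
\end{remark}

\subsubsection{The converse and weighted estimates}
The hypothesis on $P$ in the next statement is automatic for curves, and it holds in all the examples of Section \ref{s:app}.

\begin{proposition}\label{p:conv}
Suppose that $P_1^\circ,\dots,P_n^\circ$ have no common zero in $\R^k\setminus\{0\}$. If $\nu>0$ and $\M$ has a $(p_1,p_2)$ sparse bound, then $(1/p_1,1/p_2)\in\I(P)$.
\end{proposition}

\begin{proof}
Suppose that the supports of $f$ and $g$ lie in a ball of radius $O(N)$ and are at distance $\gtrsim N$ from each other. Only balls of radius $\gtrsim N$ meet both supports, and a sparse family has $O(1)$ such balls in each dyadic range of radii. Hence
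\begin{equation}\label{e:sep}
\sum_{B\in\mathcal S}|B|\av f_{p_1,B}\av g_{p_2,B}\lesssim N^{-D\nu}\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
Let $A'_N$ be the part of $A_N$ with $|y|_\infty>N/2$. For large $N$ and these $y$ we have $\rho(P(y))\simeq N$. Tile $\Z^n$ by boxes comparable to balls of radius $c'N$, with $c'$ small. Under $A_N'$ each box interacts with $O(1)$ others, all at distance $\simeq N$. Apply \eqref{e:sparse} and \eqref{e:sep} to these pairs and sum by H\"older's inequality. This gives $\|A'_N\|_{p_1\to p_2'}\lesssim N^{-D\nu}$. Testing on a point mass shows that $D\nu\le k$. Splitting $A_N$ into dyadic shells then gives \eqref{e:imp}, with at most a logarithmic loss.
\end{proof}

By \cite[\S6]{BFP}, Theorem \ref{th:main} has the following consequence. The Muckenhoupt and reverse H\"older classes are taken with respect to $\rho$-balls.

\begin{corollary}
Let $(1/p_1,1/p_2)$ be an interior point of $\I(P)$, $p_1<p<p_2'$ and $w\in A_{p/p_1}\cap\mathrm{RH}_{(p_2'/p)'}$. Then $\M$ and $\Hs$ are bounded on $\ell^p(w)$.
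\end{corollary}

\section{Applications: sharp ranges of sparse bounds}\label{s:app}

Let $\Delta(v)$ be the open triangle with vertices $(1,0)$, $(0,1)$ and $(v,v)$. Theorem \ref{th:main} turns each known scale-invariant improving estimate into sparse bounds. For example, by \cite[Theorem 1.9]{HKLMY}, it applies in $\Delta\big(\frac12+\frac1{2d(d+1)}\big)$ to every polynomial $P:\Z\to\Z$ of degree $d\ge3$. In the following cases the outcome is optimal.

\begin{theorem}\label{th:sharp}
Let $P$ be one of the following:
\begin{itemize}
\item[(a)] the map $\gamma(y)=(y^\alpha)_{1\le|\alpha|\le d}$ on $\Z^k$, $d\ge2$, where $k\le2$ or $d=2$;
\item[(b)] a cubic polynomial $\Z\to\Z$;
\item[(c)] a quadratic polynomial $\Z\to\Z$, or the paraboloid $(y,|y|^2)$, $y\in\Z^k$.
\end{itemize}
Then $\M$ and $\Hs$ have $(p_1,p_2)$ sparse bounds whenever
\[
(1/p_1,1/p_2)\in\Delta\Big(\frac D{2D-k}\Big).
\]
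At points with $\nu>0$ outside the closed triangle, the sparse bound fails for $\M$. It also fails for $\Hs$ if $K$ is nonzero and homogeneous of degree $-k$.
\end{theorem}

For the cubic Hilbert transform the vertex is $(\frac35,\frac35)$. For $k=d=2$ in (a) it is $(\frac47,\frac47)$, while the continuous operator has vertex $(\frac58,\frac58)$; see \cite[\S3]{CDPV}.

\begin{proof}
We first show that the triangle lies in $\I(P)$. In case (c) this is \cite[Corollary 1]{DHV} and the main result of \cite{DDL}. For (a) and (b) let $E,F$ be finite and nonempty, and put
\[
Y=\{|y|_\infty\le N\},\quad I=\#\{(x,y)\in E\times Y:x+P(y)\in F\},\quad \lambda=\frac I{(|E||F|)^{1/2}}.
\]
In both cases $s=D/k$ is an integer; in (a) it equals $\binom{d+k}{k+1}$. It suffices to prove
\begin{equation}\label{e:count}
\lambda^{2s-1}\lesssim N^{k(s-1)+\eps}(|E||F|)^{1/2}.
\end{equation}
Indeed, this is the restricted weak type form of \eqref{e:imp} at the vertex. Interpolation with the trivial bounds then gives \eqref{e:imp} in the open triangle. As in \cite{DHV}, we count walks in the bipartite graph formed by the $I$ incidences.

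\emph{Case} (a). Let $J_s(N)$ count the solutions of $\sum_{i=1}^{2s}(-1)^i\gamma(y_i)=0$ with $y_i\in[1,N]^k$. By \cite{BDG,Wo} for $k=1$ and \cite[Theorem 1.1]{GZ} for $k\ge2$,
\[
J_s(N)\lesssim N^{sk+\eps}+\sum_{j=1}^kN^{(2s-1)j+k-\mathcal K_j+\eps},\qquad \mathcal K_j=\frac{jd}{j+1}\binom{d+j}j .
\]
Since $\mathcal K_k=D=sk$, the $j$-th term is at most $N^{sk+\eps}$ when $D-\mathcal K_j\le(2s-1)(k-j)$. This is clear for $k\le2$. It also holds for $d=2$, where $\mathcal K_j=j(j+2)$ and $s=k+2$. Thus $J_s(N)\lesssim N^{sk+\eps}$.

The system is invariant under a common translation of the $y_i$. Translating by the elements of $Y$, we see that the number of solutions in $Y^{2s}$ with $y_1$ prescribed is at most $N^{-k}J_s(4N+1)$. Let $\mathbf B$ be the $E\times F$ incidence matrix. The trace of $(\mathbf B\mathbf B^{t})^s$ counts closed walks of length $2s$. Such a walk is determined by its first edge and a solution with $y_1$ prescribed. Therefore
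\[
\lambda^{2s}\le\|\mathbf B\|^{2s}\le\operatorname{tr}(\mathbf B\mathbf B^{t})^s\lesssim I\,N^{k(s-1)+\eps},
\]
which is \eqref{e:count}.

\emph{Case} (b). Now $s=3$. We have $I\le3N\min(|E|,|F|)$ and $I\le3|E||F|$. The second bound gives \eqref{e:count} if $\lambda^2\le32N$. So assume $\lambda^2>32N$, which forces $I\ge2|F|$. We use Weyl differencing. For $x\in E$ and $0<|h|\le2N$, let $R(x,h)$ count the $y\in Y$ with $x+P(y)-P(y+h)\in E$. Counting pairs of edges with a common endpoint in $F$, we get from Cauchy--Schwarz
\[
I_1:=\sum_{x,h}R(x,h)\ge\frac{I^2}{|F|}-I\ge\frac{\lambda^2|E|}2\ge16N|E|.
\]
The map $y\mapsto P(y)-P(y+h)$ is at most two-to-one. So the number of $(x,h,y,h')$ for which $y$ and $y+h'$ produce two distinct points of $E$ is at least
\[
\sum_{x,h}R(R-2)\ge\frac{I_1^2}{4N|E|}-2I_1\ge\frac{\lambda^4|E|}{32N}.
\]
If $P(y)=c_3y^3+c_2y^2+c_1y$, these two points differ by $hh'(3c_3(2y+h+h')+2c_2)$. By the divisor bound they determine $(x,h,y,h')$ up to $O(N^\eps)$ choices. Hence $\lambda^4\lesssim N^{1+\eps}|E|$, and by symmetry the same holds with $F$. Since $\lambda\le3N$, \eqref{e:count} follows.

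\emph{Sharpness.} Let $Y_N=\{N/2<|y|\le N\}$. For large $N$, each point of $P(Y_N)$ has exactly one preimage under $P$. With $f=\ind_{\{0\}}$ and $g=\ind_{P(Y_N)}$, the left side of \eqref{e:sparse} is $\gtrsim1$ for both operators. Then \eqref{e:sep} forces $D\nu\le k/p_2$. Taking instead $g=\ind_{\{0\}}$, and $f$ supported on $-P(Y_N)$ with suitable unimodular values, gives $D\nu\le k/p_1$. These inequalities and $\nu\ge0$ describe the closed triangle.
\end{proof}

\section{Multipliers near rational frequencies}\label{s:mult}

\subsection{Canonical fractions}
Let $\Sigma_l$ be the set of elements of $(\mathbb Q/\Z)^n$ of order at most $2^l$. It has at most $2^{(n+1)l}$ elements, and they are $2^{-2l}$-separated. For a function $\mu$ supported near $0\in\R^n$ and $g:\Sigma_l\to\mathbb C$, let $[\mu]_{l,g}$ be the operator on $\Z^n$ with symbol
\[
\sum_{\theta\in\Sigma_l}g(\theta)\mu(\xi-\theta),
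\]
and write $[\mu]_l=[\mu]_{l,1}$. Let $\|\mu\|_{M_r}$ be the multiplier norm on $L^r(\R^n)$. We use the scalar case of \cite[Theorem 3.3]{KMPWW} in the following form.

\begin{lemma}[\cite{KMPWW}]\label{l:IW}
For each even integer $r\ge2$ there is $C(r)$ with the following property. If $l\ge1$, $r'\le p\le r$, and $\mu$ is supported in $|\xi|_\infty\le2^{-C(r)l}$, then $\|[\mu]_l\|_{\ell^p\to\ell^p}\lesssim2^{\eps l}\|\mu\|_{M_r}$.
\end{lemma}

Fix $r$ and an even integer $C_0\ge\max(8,2C(r),d_1,\dots,d_n)$. From now on $L=C_0l$ and $r'\le p\le r$. The letter $c$ denotes positive constants which may depend on $C_0$, but not on $\eps$.

Let $\chi\in C_c^\infty((-\frac12,\frac12)^n)$ equal $1$ on $[-\frac14,\frac14]^n$. Set $\chi_s(\xi)=\chi(\delta_{2^s}\xi)$ and $\psi_s=\chi_s-\chi_{s+1}$. Then $\chi_s=1$ on the support of $\chi_{s+1}$, so that
\begin{equation}\label{e:supp}
\chi_a\psi_s=\psi_s\quad(a\le s-1),\qquad \chi_a\psi_s=0\quad(a\ge s+2).
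\end{equation}
Every $\mu$ inserted in $[\,\cdot\,]_l$ below is supported in $\operatorname{supp}\chi_{L/2}$. Thus Lemma \ref{l:IW} applies to it, and its translates by $\Sigma_l$ have disjoint supports. The next lemma follows the argument of \cite{Bo,MSZ}.

\begin{lemma}\label{l:max}
We have $\big\|\sup_{s\ge L/2}|[\chi_s]_lf|\big\|_p\lesssim2^{\eps l}\|f\|_p$.
\end{lemma}

\begin{proof}
Let $J=L+4^l$. For $s\le J$, the difference $\chi_{L/2}-\chi_s$ is a sum of blocks $\sum_{t\in I}\psi_{L/2+t}$ over dyadic intervals $I\subset[0,J)$, at most one of each length. There are $O(l)$ lengths. Signed sums of the $\psi_t$ are uniformly bounded in $M_r$. By Khinchin's inequality and Lemma \ref{l:IW}, the square function of the blocks of a given length has norm $\lesssim2^{\eps l}$. This settles the range $s\le J$.

Let $\mathfrak q=(2^l)!\le2^J$. For $s>J$ we have $[\chi_s]_l=Y_s[\chi_J]_l$, where the symbol of $Y_s$ is the sum of the translates of $\chi_s$ by all of $(\mathfrak q^{-1}\Z/\Z)^n$. The kernel of $Y_s$ is $\mathfrak q^n\ind_{\mathfrak q\Z^n}\check\chi_s$. Hence $\sup_{s>J}|Y_sf|$ is dominated by the strong maximal function on the cosets of $\mathfrak q\Z^n$.
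\end{proof}

\subsection{Major arc approximation}
Call a family $K_j\in C^1(\R^k)$, $j\ge0$, \emph{standard} if $K_j$ is supported in $|t|_\infty\le2^{j+2}$ and $|K_j|+2^j|\nabla K_j|\lesssim2^{-jk}$. Call it \emph{cancellative} if in addition $\int K_j=0$ for $j\ge1$. Let
\[
T(j)f(x)=\sum_yK_j(y)f(x-P(y)),
\]
and let $m_j$ be its symbol. For $\theta$ of order $u$ put
\[
G(\theta)=u^{-k}\sum_{y\bmod u}\e(-\theta\cdot P(y)),\qquad \Phi_j(\xi)=\int K_j(t)\e(-\xi\cdot P(t))\,dt .
\]
We need the classical estimates
\begin{gather}
|G(\theta)|\lesssim u^{-c},\qquad|\Phi_j(\xi)|\lesssim(1+|\delta_{2^j}\xi|)^{-c},\label{e:decay}\\
m_j(\theta+\beta)=G(\theta)\Phi_j(\beta)+O\big(u2^{-j}(1+|\delta_{2^j}\beta|)\big),\label{e:major}
\end{gather}
and Weyl's inequality: with $l_j=\lfloor j/C_0\rfloor$,
\begin{equation}\label{e:minor}
|m_j(\xi)|\lesssim2^{-cj}\qquad\text{if }\xi\notin\Sigma_{l_j}+\operatorname{supp}\chi_{j-l_j}.
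\end{equation}
See \cite[Proposition 3]{SW} and \cite{IW,MSZ}. There the estimates are expressed in terms of the coefficients $c_\alpha(\xi)$ of $\xi\cdot P(y)=\sum c_\alpha(\xi)y^\alpha$. They take the above form because a fixed nonzero integer multiple of $\xi_i$ is an integer combination of the $c_\alpha(\xi)$ with $|\alpha|\ge d_i$. This follows from the independence of the $P_i^\circ$, by descending induction on $d_i$.

For $j\ge L$ define the major arc operators, with and without Gauss sums,
\[
T_l(j)=[\Phi_j\chi_{j-l}]_{l,G},\qquad S_j=[\Phi_j\chi_{j-l}]_l ,
\]
and the maximal operators
\[
S^\sharp f=\sup_{L\le a<b}\Big|\sum_{a<j\le b}S_jf\Big|,\qquad
\mathcal E^\sharp f=\sup_{L\le a<b}\Big|\sum_{a<j\le b}(T(j)-T_l(j))f\Big| .
\]

\begin{lemma}\label{l:approx}
For a standard family and $j\ge L$, we have $\|T(j)-T_l(j)\|_{2\to2}\lesssim2^{-cl}$. For a cancellative family,
\[
\|S^\sharp f\|_p\lesssim2^{\eps l}\|f\|_p,\qquad \|\mathcal E^\sharp f\|_2\lesssim2^{-cl}\|f\|_2 .
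\]
\end{lemma}

\begin{proof}
By \eqref{e:decay}--\eqref{e:minor}, $\|T(j)-T_{l_j}(j)\|_{2\to2}\lesssim2^{-cj}$, and these errors can be summed over $j\ge L$. It remains to treat
\begin{equation}\label{e:tele}
T_{l_j}(j)-T_l(j)=\sum_{u>l}\ind_{j\ge C_0u}\Big([\Phi_j\chi_{j-u}]_{u,g_u}+[\Phi_j\psi_{j-u}]_{u,g'_u}\Big),
\end{equation}
where $g_u=G\ind_{\Sigma_u\setminus\Sigma_{u-1}}$ and $g_u'=G\ind_{\Sigma_{u-1}}$. Both symbols are $O(2^{-cu})$ by \eqref{e:decay}. This proves the first claim.

Now let the family be cancellative. Fix $u\ge1$, $t\ge-u$, and a finite set $\mathcal J$ of integers $j\ge C_0u$ in one residue class modulo $3$. Put $\mu=\sum_{j\in\mathcal J}\Phi_j\psi_{j+t}$. By \eqref{e:supp}, for $a\in\mathcal J$,
\[
\sum_{j\in\mathcal J,\ j\ge a}[\Phi_j\psi_{j+t}]_{u,g}=[\chi_{a+t-1}]_u[\mu]_{u,g}.
\]
So Lemma \ref{l:max} gives
\begin{equation}\label{e:piece}
\Big\|\sup_{C_0u\le a\le b}\Big|\sum_{j=a}^b[\Phi_j\psi_{j+t}]_{u,g}f\Big|\Big\|_p\lesssim2^{\eps u}\sup_{\mathcal J}\|[\mu]_{u,g}f\|_p .
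\end{equation}
We estimate $\mu$ as in \cite{DR}. Cancellation gives $|\Phi_j(\xi)|\lesssim|\delta_{2^j}\xi|$, so with \eqref{e:decay} we get $\|\mu\|_\infty\lesssim2^{-c|t|}$. The $j$-th term contributes
\[
O\big(\min\{1,\ 2^{-j-t}\rho(y),\ 2^{\max(j,j+t)}/\rho(y)\}\big)
\]
to the H\"ormander integral of $\check\mu$ with increment $y$. These contributions sum to $O(1+|t|)$. Calder\'on--Zygmund theory and interpolation yield $\|\mu\|_{M_r}\lesssim2^{-c|t|}$.

Away from the origin, $\chi_{j-u}=\sum_{t\ge-u}\psi_{j+t}$. The bound for $S^\sharp$ follows by taking $u=l$ and $g=1$ in \eqref{e:piece}, applying Lemma \ref{l:IW}, and summing in $t$. For $p=2$ and general $g$, the right side of \eqref{e:piece} is $\lesssim2^{\eps u-c|t|}\|g\|_\infty\|f\|_2$. Use this with $g=g_u$ and all $t\ge-u$, and with $g=g_u'$ and $t=-u$. It shows that the maximal partial sums of the $u$-th term in \eqref{e:tele} have norm $O(2^{-cu})$. Summing over $u>l$ finishes the proof.
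\end{proof}

\subsection{Gauss sums as averages at a lower scale}
Fix a smooth $\varphi\ge0$ of integral $1$, supported in $|t|_\infty\le4$ and positive on $|t|_\infty\le2$. Let $U(j)$ be the operators associated with the standard family $2^{-jk}\varphi(2^{-j}t)$.

\begin{lemma}\label{l:factor}
There are convolution operators $Z_s$, $s\ge L$, with $\sum_s\|Z_sf\|_2^2\lesssim2^{-2l}\|f\|_2^2$, such that for every standard family
\[
T_l(j)=U(s)S_j+S_jZ_s,\qquad j>s+L .
\]
\end{lemma}

\begin{proof}
Let $a_s$ be the symbol of $U(s)$, and let $Z_s$ have symbol
\[
\sum_{\theta\in\Sigma_l}(G(\theta)-a_s(\xi))\chi_{s+L-l}(\xi-\theta).
\]
The identity holds because $\chi_{s+L-l}=1$ on the support of $\chi_{j-l}$. If $\chi_{s+L-l}(\beta)\ne0$, then $|\delta_{2^s}\beta|\lesssim2^{l-L}$. In that case \eqref{e:major} and $\int\varphi=1$ give
\[
|G(\theta)-a_s(\theta+\beta)|\lesssim2^{l-s}+|\delta_{2^s}\beta| .
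\]
Both terms are dominated by geometric sequences in $s$. Hence the squares of the symbols sum to $O(2^{2(l-L)})$.
\end{proof}

\section{Proof of Theorem \ref{th:abs}}\label{s:abs}

\subsection{Reduction to a stopped operator}

\begin{lemma}\label{l:stop}
Let $Q_0\in\D_\tau$ and let $f$ be bounded. There is a function $\sigma:Q_0\to\{-1,\dots,\tau-1\}$ such that $\{\sigma=j\}$ is a union of cubes of $\D_j$ for each $j\ge0$, $|\{\sigma\ge0\}|\le|Q_0|/2$, and $F(x)=T^\sharp_{\sigma(x),\tau}f(x)$ satisfies
\[
\av F_{p_2',Q_0}\lesssim\av f_{p_1,Q_0^*}.
\]
\end{lemma}

Assume the lemma for now. Since $T^\sharp_{-1,\tau}f\le T^\sharp_{-1,\sigma}f+T^\sharp_{\sigma,\tau}f$, we have
\[
\int_{Q_0}T^\sharp_{-1,\tau}f\,|g|\le C|Q_0|\av f_{p_1,Q_0^*}\av g_{p_2,Q_0}+\sum_{j=0}^{\tau-1}\ \sum_{\substack{Q\in\D_j\\ Q\subset\{\sigma=j\}}}\int_QT^\sharp_{-1,j}f\,|g| .
\]
Start from all cubes of $\D_\tau$ and iterate. The scale decreases at each step, so the process terminates. The cubes that occur form a $\frac12$-sparse family, with disjoint subsets $\{\sigma=-1\}$. Letting $\tau\to\infty$ proves Theorem \ref{th:abs}.

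\subsection{Proof of Lemma \ref{l:stop}}
By locality and homogeneity we may assume that $f$ is supported in $Q_0^*$ and that $\av f_{p_1,Q_0^*}=1$.

\subsubsection{Choice of parameters}
Write $f=\sum_{i\ge0}f_i$, where $f_0=f\ind_{|f|\le1}$ and $f_i=f\ind_{2^{i-1}<|f|\le2^i}$ for $i\ge1$. With $\kappa=p_1/p-1>0$, for any set $B$,
\begin{equation}\label{e:gain}
\av f_{p_1,B}\lesssim1\implies\av{f_i}_{p,B}\lesssim2^{-\kappa i}.
\end{equation}
Fix $\eta>0$ with $q(1-\eta)>p_2'$, an integer $C_1\ge(q+3)/c$, and then $\eps$ with $\eps C_1\le\min(\kappa/4,\eta/2)$. To estimate the contribution of $f_i$ to the set $\{F>2^m\}$, $m\ge1$, we use assumptions 2 and 3 with
\[
l=C_1(i+m),\qquad L=C_0l .
\]
Since $\|f_i\|_2\lesssim2^i|Q_0|^{1/2}$, these choices give
\begin{equation}\label{e:par}
L2^{\eps l}\lesssim2^{\kappa i/3+2\eta m/3},\qquad L2^{-cl}\|f_i\|_2\lesssim2^{-i-qm}|Q_0|^{1/2}.
\end{equation}
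Let $h_{i,m},\tilde h_{i,m}$ be given by assumption 3 for $f_i$ and this $l$. Set
\[
H=\sum_{i,m}2^{\kappa i/3-\eta m}h_{i,m}.
\]
By \eqref{e:gain} and \eqref{e:par}, $\|H\|_p\lesssim|Q_0|^{1/p}$.

\subsubsection{The stopping time}
For a large constant $\Lambda$, the set $\Omega=\{M(|f|^{p_1}+H^p)>\Lambda\}$ has measure at most $|Q_0|/2$. For every $x$ in the space, let $\sigma(x)$ be the supremum of those $j$ with $Q_j(x)^*\subset\Omega$, or $-1$ if there is none. By \eqref{e:g2} the sets $Q_j(x)^*$ increase with $j$. Hence $\{\sigma\ge j\}$ is a union of cubes of $\D_j$, and $\sigma<\tau$ on $Q_0$. Also $\{\sigma\ge0\}\subset\Omega$.

If $\sigma(x)\le j$, then $Q_{j+1}(x)^*$ meets the complement of $\Omega$. So \eqref{e:g1} gives, for $j\ge0$,
\begin{equation}\label{e:good}
\sigma(x)\le j\implies\av f_{p_1,Q_j(x)^*}+\av H_{p,Q_j(x)^*}\lesssim1 .
\end{equation}
Moreover, \eqref{e:g2} yields the Whitney property
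\begin{equation}\label{e:whit}
\sigma(x)<j,\quad y\in Q_j(x)^*\implies\sigma(y)\le j .
\end{equation}
We claim that for all $i,m$ there are $u_{i,m},v_{i,m}\ge0$ such that, on $Q_0$,
\begin{equation}\label{e:claim}
\begin{gathered}
T^\sharp_{\sigma(x),\tau}f_i(x)\le u_{i,m}(x)+v_{i,m}(x),\\
\av{u_{i,m}}_{q,Q_0}\lesssim2^{\eta m-\kappa i/3},\qquad\av{v_{i,m}}_{2,Q_0}\lesssim2^{-i-qm}.
\end{gathered}
\end{equation}
Summing in $i$ and using Chebyshev's inequality, we then get $|\{F>2^m\}|\lesssim2^{-q(1-\eta)m}|Q_0|$. This proves the lemma.

To prove \eqref{e:claim}, fix $i,m$ and put $\sigma_L=\max(\sigma,L)$. We split the scales $\sigma(x)<j\le\tau$ into the ranges $j\le2L$, $\ 2L<j\le\sigma(x)+L$, and $j>\sigma_L(x)+L$.

\subsubsection{Small scales}
For $j\le\min(2L,\tau)$, the set $Q_0\cap\{\sigma<j\}$ is a union of cubes $Q\in\D_j$. On each of them $\av{T(j)f_i}_{q,Q}\lesssim2^{-\kappa i}$, by assumption 1, \eqref{e:good} and \eqref{e:gain}. These scales therefore contribute a function whose $L^q$ average over $Q_0$ is $O(L2^{-\kappa i})$. We put it in $u_{i,m}$.

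\subsubsection{Large scales}
These occur only if $\sigma_L(x)<\tau$. By assumption 3 and the positivity of $U(s)$, they contribute at most
\[
2^{\eta m-\kappa i/3}\,U(\sigma_L(x))H(x)+\tilde h_{i,m}(x).
\]
For $j<\tau$, the set $Q_0\cap\{\sigma_L=j\}$ is a union of cubes $Q\in\D_j$ on which $\sigma\le j$. There $\av{U(j)H}_{q,Q}\lesssim1$, by assumption 1 and \eqref{e:good}. So the first term may be put in $u_{i,m}$. By \eqref{e:par}, the second may be put in $v_{i,m}$.

\subsubsection{Intermediate scales}
These contribute at most $\sum_{2L<j\le\tau}\ind_{G_j}|T(j)f_i|$, where
\[
G_j=\{x\in Q_0:j-L\le\sigma(x)<j\}.
\]
Each $G_j$ is a union of cubes of $\D_{j-L}$, and $\sum_j\ind_{G_j}\le L$. Put
\[
g_j=f_i\ind_{\sigma\le j-L},\qquad b_j=f_i\ind_{j-L<\sigma\le j},\qquad E_j=T(j)-V_j .
\]
The supports of the $b_j$ also overlap at most $L$ times. By locality and \eqref{e:whit}, $V_jf_i=V_j(g_j+b_j)$ on $G_j$. Hence
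\begin{equation}\label{e:four}
T(j)f_i=V_jg_j+T(j)b_j+E_jf_i-E_jb_j\qquad\text{on }G_j .
\end{equation}

On a cube $B\in\D_{j-L}$, either $g_j$ vanishes or $\sigma\le j-L$. In both cases $\av{g_j}_{p,B}\lesssim2^{-\kappa i}$. Assumption 2 gives
\[
\sum_j\|\ind_{G_j}V_jg_j\|_q^q\lesssim2^{(\eps l-\kappa i)q}\sum_j|G_j|\le L2^{(\eps l-\kappa i)q}|Q_0| .
\]
If $Q\in\D_j$ meets $G_j$, then $\av{b_j}_{p,Q^*}\lesssim2^{-\kappa i}$. By assumption 1 and \eqref{e:g1},
\[
\sum_j\|\ind_{G_j}T(j)b_j\|_q^q\lesssim2^{-\kappa i(q-p)}\sum_j\|b_j\|_p^p\lesssim L2^{-\kappa iq}|Q_0| .
\]
By H\"older's inequality, the first two terms of \eqref{e:four} thus contribute a function with $L^q$ average $O(L2^{\eps l-\kappa i})$. We put it in $u_{i,m}$.

The last two terms contribute at most
\[
L\sup_j|E_jf_i|+L^{1/2}\Big(\sum_j|E_jb_j|^2\Big)^{1/2}.
\]
By assumption 2 this has $L^2$ norm $O(L2^{-cl}\|f_i\|_2)$, and we put it in $v_{i,m}$. In view of \eqref{e:par}, this proves \eqref{e:claim}. \qed

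\section{Proof of Theorem \ref{th:main}}\label{s:proof}

Let $\D_j$ consist of the sets $\Z^n\cap\delta_{2^j}(z+[0,1)^n)$, $z\in\Z^n$. Choose an integer $C_P\ge1$ such that $|\delta_{2^{-j}}P(t)|_\infty\le C_P/4$ whenever $j\ge0$ and $|t|_\infty\le2^{j+2}$. Set
\[
\Gamma_j=\{x\in\Z^n:|\delta_{2^{-j}}x|_\infty\le C_P\},\qquad Q^*=Q+\Gamma_j\quad(Q\in\D_j).
\]
The geometric assumptions of Theorem \ref{th:abs} hold, and $T(j)$ and $U(j)$ are local at scale $j$. We also use the weights
\[
w_s(x)=2^{-sD}(1+|\delta_{2^{-s}}x|)^{-n-1},\qquad x\in\R^n .
\]

\subsection{Improving estimates on the major arcs}
The next lemma bounds the major arc operator at any scale $2^j$, using \eqref{e:imp} only at the scale $2^L$.

\begin{lemma}\label{l:key}
Let $1<p<q<\infty$, $(1/p,1/q')\in\I(P)$ and $\nu=1/p-1/q$. Choose $r$ in Section \ref{s:mult} so that $r'\le p\le r$. For a standard family and $j>2L$,
\begin{gather}
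\sup_{B\in\D_{j-L}}\av{U(L)S_jf}_{q,B}\lesssim2^{\eps l}\sup_{B\in\D_{j-L}}\av f_{p,B},\label{e:keya}\\
\|U(L)S_j\|_{p\to q}\lesssim2^{\eps l}2^{-jD\nu}.\label{e:keyb}
\end{gather}
\end{lemma}

\begin{proof}
Put $\mathcal Nf=(w_L*|f|^p)^{1/p}$. For $v\in\Z^n$ let
\[
\Theta_v=[\e(-v\cdot\xi)\chi_{L/2}(\xi)]_l .
\]
This operator translates the slowly varying amplitude attached to each frequency $\theta$, and leaves the character $\e(\theta\cdot x)$ in place. We claim that
\begin{equation}\label{e:shift}
\av{\Theta_vf}_{p,B^*}\lesssim2^{\eps l}\mathcal Nf(x-v),\qquad x\in B\in\D_L .
\end{equation}
By Lemma \ref{l:IW}, $\|\Theta_v\|_{p\to p}\lesssim2^{\eps l}$ uniformly in $v$. This proves \eqref{e:shift} for the part of $f$ in a ball of radius $C2^L$ about $x-v$. The kernel of $\Theta_v$ is $\check\chi_{L/2}(z-v)\sum_{\theta\in\Sigma_l}\e(\theta\cdot z)$. For $\rho(z-v)\ge2^L$, the rapid decay of $\check\chi$ absorbs the factor $\#\Sigma_l$, and the kernel is $O(w_L(z-v))$. This handles the rest of $f$.

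Expanding $\Phi_j\chi_{j-l}$ in a Fourier series gives
\[
S_j=\sum_{v\in\Z^n}k_j(v)\Theta_v,\qquad k_j(v)=\int K_j(t)\check\chi_{j-l}(v-P(t))\,dt .
\]
We have $|k_j|\lesssim W_j$, where for $j\ge L$
\[
W_j(v)=2^{-jk}\int_{|t|_\infty\le2^{j+2}}w_{j-l}(v-P(t))\,dt .
\]
By \eqref{e:imp} with $N=2^{L+2}$, $\av{U(L)u}_{q,B}\lesssim2^{\eps l}\av u_{p,B^*}$ for all $u$ and $B\in\D_L$. Minkowski's inequality and \eqref{e:shift} now yield
\begin{equation}\label{e:local}
\av{U(L)S_jf}_{q,B}\lesssim2^{\eps l}\,(W_j*\mathcal Nf)(x),\qquad x\in B\in\D_L .
\end{equation}

The function $W_j$ has sum $O(1)$, and it varies by a bounded factor on any translate of a cube of $\D_{j-L}$. Hence
\[
(W_j*\mathcal Nf)^p\lesssim w_L*W_j*|f|^p\lesssim\sup_{B\in\D_{j-L}}\av f_{p,B}^p .
\]
Cubes of $\D_{j-L}$ are unions of cubes of $\D_L$, so \eqref{e:keya} follows from \eqref{e:local}.

Since $\|\mathcal Nf\|_p\lesssim\|f\|_p$, \eqref{e:local} reduces \eqref{e:keyb} to the same bound for convolution with $W_j$. As $W_j$ varies by a bounded factor on unit cubes, its $p\to q$ convolution norms on $\Z^n$ and on $\R^n$ are comparable. For $|t|_\infty\le4$ we have $\delta_{2^{-j}}P(2^jt)=P^\circ(t)+O(2^{-j})$. Since $L\ge l\max d_i$, it follows that
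\[
2^{jD}W_j(\delta_{2^j}x)\simeq\int_{|t|_\infty\le4}w_{-l}(x-P^\circ(t))\,dt\qquad\text{for all }j\ge L .
\]
The right side does not depend on $j$. By scaling on $\R^n$, the norm for $W_j$ is comparable to $2^{-(j-L)D\nu}$ times the norm for $W_L$.

In the integral defining $W_L$, rounding $t$ up to a lattice point changes $P_i(t)$ by $O(2^{L(d_i-1)})=O(2^{(L-l)d_i})$. Thus $W_L\lesssim A_{2^{L+2}}w_{L-l}$ on $\Z^n$. By \eqref{e:imp}, the norm for $W_L$ is $\lesssim2^{\eps l}2^{-LD\nu}$. This proves \eqref{e:keyb}.
\end{proof}

\subsection{Removal of $\eps$}
An interior point of $\I(P)$ can be written as
\[
(1/p_1,1/p_2)=(1-t)(1/p,1/q')+t(\tfrac12,\tfrac12),\qquad 0<t<1,
\]
with $p,q$ as in Lemma \ref{l:key}. Take the standard family for which $T(j)=U(j)$. Fix $j$, and let $l_*$ be the least $l\ge1$ with $2C_0l\ge j$. Define
\[
X_0=0,\qquad X_l=U(L)S_j\quad(1\le l<l_*),\qquad X_{l_*}=U(j),
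\]
recalling that $L$ and $S_j$ depend on $l$. For $0\le l\le l_*$,
\[
\|X_l\|_{p\to q}\lesssim2^{\eps l}2^{-jD(1/p-1/q)},\qquad\|U(j)-X_l\|_{2\to2}\lesssim2^{-cl}.
\]
The first bound is \eqref{e:keyb}, or \eqref{e:imp} when $l=l_*$. The second comes from Lemmas \ref{l:approx} and \ref{l:factor}. By the Riesz--Thorin theorem,
\[
\|X_l-X_{l-1}\|_{p_1\to p_2'}\lesssim2^{(\eps-ct)l}\,2^{-jD(1/p_1+1/p_2-1)} .
\]
Take $\eps<ct$ and sum in $l$ to bound $U(j)$. Since $A_N|f|\lesssim U(j)|f|$ for $2^j\le N<2^{j+1}$, part (i) follows.

\subsection{The sparse bounds}
Choose an interior point $(1/p,1/q')$ of $\I(P)$ with $p<p_1$ and $q>p_2'$. Let $(K_j)$ be a cancellative family with $K_j$ supported in $|t|\le2^{j+1}$, so that $|T(j)f|\lesssim U(j)|f|$. We check the assumptions of Theorem \ref{th:abs}.

Assumption 1 is part (i). Assumption 3 holds with
\[
h=S^\sharp f,\qquad\tilde h=\mathcal E^\sharp f+\Big(\sum_{s\ge L}|S^\sharp Z_sf|^2\Big)^{1/2},
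\]
by Lemmas \ref{l:approx} and \ref{l:factor} and the positivity of $U(s)$.

For assumption 2, note that
\[
\sup_{j>2L}|(T(j)-U(L)S_j)f|\le\mathcal E^\sharp f+S^\sharp Z_Lf .
\]
Together with \eqref{e:keya}, this shows that the operators $U(L)S_j$ satisfy both required estimates. To make them local, let $V_j$ be convolution with the kernel of $U(L)S_j$ restricted to $\Gamma_j$. The kernel of $S_j$ is bounded by $\#\Sigma_l\,|k_j|$. By the choice of $C_P$ and the rapid decay of $\check\chi$, the discarded kernel is $O(2^{-l}w_j)$. Now $w_j*|f|$ is controlled both by the strong maximal function of $f$ and by $\sup_{B\in\D_{j-L}}\av f_{p,B}$. So the two estimates persist for $V_j$.

Theorem \ref{th:abs} therefore applies. Each $Q^*$ lies in a ball of comparable measure, so $T^\sharp$ has a $(p_1,p_2)$ sparse bound.

It remains to dominate $\M$ and $\Hs$ by such operators. Let $\phi$ be smooth, radial and nonincreasing, equal to $1$ for $|t|\le1$ and to $0$ for $|t|\ge2$. Put $\phi_j=\phi(2^{-j}\cdot)$ and $\omega_j=\phi_j/\int\phi_j$. For the family $K_0=\omega_0$, $K_j=\omega_j-\omega_{j-1}$ we have $\M f\lesssim T^\sharp|f|$.

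For $\Hs$, set
\[
R_j=K(\phi_j-\phi_{-1})-c_j\omega_j,\qquad c_j=\int K(\phi_j-\phi_{-1})=O(1).
\]
The family $K_0=R_0$, $K_j=R_j-R_{j-1}$ is cancellative. For $2^j\le N<2^{j+1}$, the kernels $R_j$ and $K\ind_{0<|y|\le N}$ differ on $\Z^k$ by $O(2^{-jk}\ind_{|y|\le2^{j+1}})$. Hence $\Hs f\lesssim T^\sharp f+\M f$, and part (ii) is proved. \qed

\begin{remark}\label{r:one}
In \cite{HKLMY} one has $k=n=1$, and the averages run over $1\le y\le N$. The sparse bound for their supremum follows from the one-sided improving estimates by the same proof, with three adjustments. Take $\varphi$ supported in $(0,4)$ and positive on $[\frac14,2]$. Take $\omega_j=2^{-j}\omega_0(2^{-j}\cdot)$, where $\omega_0\ge0$ is smooth, has integral $1$, is supported in $[\frac12,2]$ and is positive on $[\frac23,\frac43]$. Finally, restrict the integral defining $W_j$ to $t>0$. Then only positive $y$ occur.

If $P$ has degree $d$ and is merely integer-valued, split $y$ into residue classes $a$ modulo $d!$. The polynomials $P(d!\,y+a)-P(a)$ have integer coefficients, and they inherit the improving estimates by positivity. Fixed translations preserve sparse bounds, so the conclusion holds for $P$.
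\end{remark}

\end{document}
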